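\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{A short proof of vanishing of cohomology with Banach coefficients for groups acting on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Oppenheim's vanishing theorem for the cohomology of groups acting on buildings of large thickness, with coefficients in representations on Banach spaces. The proof constructs a primitive of a cocycle by successive approximation, and it removes two assumptions on the representation.
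\end{abstract}

\section{Introduction}

A group $G$ has property (FH) when $H^1(G,\pi)=0$ for all unitary representations $\pi$. One can strengthen this form of rigidity by asking for vanishing in higher degrees, or by letting $\pi$ act on a Banach space. For groups acting on buildings, the first direction goes back to Garland \cite{Garland}. Dymara and Januszkiewicz \cite{DJ} extended it to buildings that need not be locally finite, using angles between spaces of invariant vectors. Oppenheim \cite{Opp} combined the two directions, using the angle between projections that he had introduced in \cite{OppAveraged}.

The proof in \cite{Opp} attaches a projection to every face of a chamber and bounds the angles between all these projections. It shows that they are compatible by passing to the dual representation, and then decomposes the Banach space into a direct sum indexed by the faces. The decomposition is fed into the computation of cohomology in \cite{DJ}. The initial bound on the angles comes from Schatten norms and a theorem of Pisier on operators of finite rank.

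We know of no other proof of this theorem in its full generality. The Banach version of Garland's method in \cite{OppGarland} treats isometric representations on reflexive spaces and locally finite complexes. The results of \cite{GRO} and \cite{Marchionna} concern unitary representations, and those of \cite{BBBS} concern isometric representations of semisimple groups and their lattices on $L^p$ spaces.

The proof given here uses only the averaging projections $P_0,\dots,P_n$ of the stabilizers of the codimension $1$ faces of a chamber. It rests on the identity
$$I=P_0+P_1(I-P_0)+P_2(I-P_1)(I-P_0)+\dots+(I-P_n)\cdots(I-P_0).$$
We apply it to the values of a cocycle on the chamber and cone off the term beginning with $P_j$ at the vertex $j$. Up to a small error, this gives a primitive with the required invariance, and iteration removes the error. An induction over the stabilizers then gives the theorem, with no decomposition of the space.

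The argument needs an estimate on $P_iP_j$ only for $i<j$, and the numbering is ours to choose. We choose it so that the estimate always concerns functions on the smaller side of a bipartite graph. It then follows directly from the definition of the Banach-Mazur distance.

\subsection{Deformations of Hilbert spaces}

We work with the classes of Banach spaces of \cite{Opp}. Write $d_{BM}$ for the multiplicative Banach-Mazur distance, and fix $r\geq 2$, $C_1\geq 1$, $0<\theta_2\leq 1$ and $C_3\geq 1$.
\begin{itemize}
\item $\E_1$ consists of the spaces in which every subspace $Y$ of finite dimension $k$ satisfies $d_{BM}(Y,\ell_2^k)\leq C_1k^{1/r}$.
\item $\E_2$ consists of the complex interpolation spaces $[X_0,X_1]_\theta$ with $X_0$ arbitrary, $X_1\in\E_1$ and $\theta_2\leq\theta\leq 1$.
\item $\E_3$ consists of the spaces at distance at most $C_3$ from a space in $\E_2$.
\item $\E=\E(r,C_1,\theta_2,C_3)$ is the closure of $\E_3$ under subspaces, quotients, $\ell_2$-sums and ultraproducts.
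\end{itemize}
Thus $\E$ is the class $\overline{\E_3(\E_2(\E_1(r,C_1),\theta_2),C_3)}$ of \cite{Opp}. For suitable constants it contains any given commutative or non-commutative $L^p$ space with $1<p<\infty$, as well as some non-reflexive spaces; see \cite[Sections 1.1, 2.3]{Opp}.

\subsection{The main theorem for BN-pair groups}

Let $G$ be a group with a BN-pair, acting on its $n$-dimensional building $\Sigma$. As in \cite{DJ,Opp}, $G$ is a closed subgroup of $\operatorname{Aut}(\Sigma)$, representations are strongly continuous, and cohomology is continuous cohomology. Fix a chamber $\triangle$, write $\triangle(k)$ for its set of $k$-dimensional faces, and write $G_\tau$ for the stabilizer of a face $\tau$. For $s_0\geq 0$, let $\mathcal{F}(\E,G,s_0)$ be the class of representations $\pi$ of $G$ on spaces in $\E$ such that
$$\Vert\pi(g)\Vert\leq e^{s_0}\quad\text{for all }\tau\in\triangle(n-2)\text{ and }g\in G_\tau .$$

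\begin{theorem*}
Let $n\geq 2$, $r>20$, $C_1\geq 1$, $0<\theta_2\leq 1$, $C_3\geq 1$ and $s_0\geq 0$. There is a number $Q$, depending only on these constants, with the following property. Let $G$ be a BN-pair group whose building $\Sigma$ has dimension $n$ and thickness $q+1$ with $q\geq Q$, and let $1\leq l\leq n$ be such that the $l$-dimensional links of $\Sigma$ are compact. Then
$$H^k(G,\pi)=0\quad\text{for }k=1,\dots,l\text{ and all }\pi\in\mathcal{F}(\E,G,s_0).$$
If the $1$-dimensional links are generalized $m$-gons with $m\leq 3$, $m\leq 4$ or $m\leq 6$, it suffices that $r>4$, $r>8$ or $r>18$, respectively.
\end{theorem*}

\begin{remark}
This contains the main theorem of \cite{Opp}, where the dual representation is assumed to be continuous and $s_0=s_0(n)$ is a small constant. As there, $Q$ is chosen after $r$ and depends on it; this dependence is displayed in \cite[Corollary 4.8]{Opp}. Theorem \ref{general} below gives the vanishing for the more general complexes of \cite[Theorem 4.7]{Opp}. That theorem also contains a formula for the cohomology in all degrees, which is not part of the main theorem and which we do not reprove.
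\end{remark}

\textbf{Structure of this paper.} Section 2 sets up the notation and the standard tools. Section 3 solves the coboundary equation on a simplex, and is the core of the proof. Section 4 deduces the vanishing theorems.

\section{Background}

\subsection{Groups acting on simplicial complexes}

Let $\Sigma$ be a pure simplicial complex of dimension $n\geq 2$, and let $G$ be a locally compact group acting on it with compact open chamber stabilizers. We count $\Sigma$ as the link of the empty simplex, and assume the conditions of \cite{DJ}:
\begin{enumerate}[label=($\B$\arabic*)]
\item Links of dimension $0$ are finite.
\item Links of dimension at least $1$ are gallery connected.
\item Every link is finite or contractible.
\item The vertices have types $0,\dots,n$, each chamber has one vertex of each type, and $G$ preserves types and is transitive on chambers.
\end{enumerate}
These hold for a BN-pair group whose building has finite $0$-dimensional links. Indeed, every link is a building; it is finite if it is spherical, and contractible otherwise by the Solomon-Tits theorem \cite[Section 4.12]{AB}. Chamber stabilizers in a closed subgroup of $\operatorname{Aut}(\Sigma)$ are compact and open by ($\B1$) and ($\B2$).

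Identify a chamber $\triangle$ with $\{0,\dots,n\}$ and put $K_i=G_{\triangle\setminus\{i\}}$. For $\sigma\subseteq\triangle$, the group $G_\sigma$ is open and is transitive on the chambers containing $\sigma$. It is therefore compact when the link of $\sigma$ is finite. If $\sigma\neq\triangle$, gallery connectedness shows that $G_\sigma$ is generated by the $K_i$ with $i\notin\sigma$. Given a representation $\pi$ on a Banach space $X$, let $P_i$ be the projection $x\mapsto\int_{K_i}\pi(g)x\,dg$, where $dg$ is the Haar probability measure. Its image is $X^{K_i}$, so
\begin{equation}\label{fixed}
X^{G_\sigma}=\bigcap_{i\notin\sigma}\im P_i\qquad(\sigma\subsetneq\triangle).
\end{equation}

Recall that $H^*(G,\pi)$ is the cohomology of the complex $C(G^{*+1},X)^G$ of continuous equivariant maps. For a compact group it vanishes in positive degrees, by averaging. The next lemma is the usual spectral sequence of an action \cite[VII.7]{Brown}; we include the proof for continuous cochains. The same device carries vanishing from subgroups to the whole group in \cite{BBBS}.

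\begin{lemma}\label{spectral}
Let a locally compact group $G$ act with open stabilizers on a contractible complex $\Sigma$, and assume $(\B4)$. Suppose that $H^j(G_\sigma,\pi)=0$ for $1\leq j\leq l$ and all non-empty $\sigma\subseteq\triangle$. Then for $k\leq l$, $H^k(G,\pi)$ is the $k$-th cohomology of the complex
$$C^p=\bigoplus_{\sigma\in\triangle(p)}X^{G_\sigma}$$
with the simplicial coboundary.
\end{lemma}

\begin{proof}
Orient the simplices by their types and give the set $\Sigma(p)$ of $p$-simplices the discrete topology. Consider the double complex $A^{p,j}=C(\Sigma(p)\times G^{j+1},X)^G$.

Setting the first $G$-coordinate equal to $1$ identifies $A^{*,j}$ with the simplicial cochains of $\Sigma$ with values in the vector space $C(G^j,X)$. As $\Sigma$ is contractible, its cohomology is concentrated in degree $0$, where it is $C(G^{j+1},X)^G$. So the total complex computes $H^*(G,\pi)$.

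On the other hand, $A^{p,*}=\bigoplus_{\sigma\in\triangle(p)}C(G^{*+1},X)^{G_\sigma}$. Since $G_\sigma$ is open, a choice of coset representatives gives a continuous $G_\sigma$-equivariant retraction $G\to G_\sigma$, so the summand of $\sigma$ computes $H^*(G_\sigma,\pi)$. We obtain a spectral sequence
$$E_1^{p,j}=\bigoplus_{\sigma\in\triangle(p)}H^j(G_\sigma,\pi)\ \Longrightarrow\ H^{p+j}(G,\pi).$$
Its row $j=0$ is $C^*$, and its rows $j=1,\dots,l$ vanish.
\end{proof}

\subsection{Vector valued $L^2$ spaces}

Let $U,V$ be the sides of a finite connected biregular bipartite graph, with $|U|\leq|V|$, each with the uniform probability measure. For $\phi:U\to X$ and $v\in V$ put
$$M\phi(v)=(\text{mean of $\phi$ over the neighbours of $v$})-(\text{mean of $\phi$ over $U$}).$$
Let $\Vert M\Vert_X$ be the norm of $M:L^2(U;X)\to L^2(V;X)$. Both means are contractions, so $\Vert M\Vert_X\leq 2$ for every $X$. For a non-zero Hilbert space this norm equals its scalar value, which we call $\lambda$. If $|U|>1$, then $\lambda$ is the second largest eigenvalue of the random walk on the graph, denoted $1-\kappa$ in \cite{Opp}.

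\begin{lemma}\label{vector}
If $\lambda|U|^{1/r}\leq\delta\leq 1/C_1$, then $\Vert M\Vert_X\leq 2C_3(C_1\delta)^{\theta_2}$ for all $X\in\E$.
\end{lemma}

\begin{proof}
Let $X\in\E_1$ and $\phi:U\to X$. Both $\phi$ and $M\phi$ take values in the span of $\phi(U)$, which is at distance at most $C_1|U|^{1/r}$ from a Hilbert space. Hence $\Vert M\Vert_X\leq C_1|U|^{1/r}\lambda\leq C_1\delta$.

The remaining steps are those of \cite[Lemma 3.1]{Salle}. Complex interpolation \cite[Theorems 4.1.2, 5.1.2]{BL} gives $\Vert M\Vert_{[X_0,X_1]_\theta}\leq\Vert M\Vert_{X_0}^{1-\theta}\Vert M\Vert_{X_1}^{\theta}$, which is at most $2(C_1\delta)^{\theta_2}$ on $\E_2$. Passing to $\E_3$ costs a factor $C_3$. Finally, a bound on $\Vert M\Vert_X$ is an inequality for the finitely many vectors $\phi(u)$. It passes to subspaces, to quotients by lifting these vectors, to $\ell_2$-sums by adding squares, and to ultraproducts by taking limits.
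\end{proof}

\subsection{The $1$-dimensional links}

By ($\B2$) and ($\B4$), a finite $1$-dimensional link is a graph of the kind just considered. Following \cite{Opp}, we use the condition
\begin{enumerate}[label=($\B_{\delta,r}$),leftmargin=*]
\item Every $1$-dimensional link is finite and satisfies $\lambda|U|^{1/r}\leq\delta$.
\end{enumerate}

In a building these links are generalized $m$-gons. By theorems of Feit-Higman, Higman and Haemers-Roos, a finite generalized $m$-gon with vertex degrees $s+1\geq t+1\geq 3$ is either complete bipartite ($m=2$, $\lambda=0$) or has the parameters in the first four columns below. See \cite{FH} and \cite[Section 3]{BS} for $m$ and $\lambda$, and \cite[Corollary 1.5.5, Theorem 1.7.2]{VM} for the rest.
$$
\begin{array}{c|c|c|c|c}
m & (s+1)(t+1)\lambda^2 & |U| & \text{constraint} & a_m\\ \hline
3 & s & t^2+t+1 & s=t & 2\\
4 & s+t & (t+1)(st+1) & s\leq t^2 & 4\\
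6 & s+t+\sqrt{st} & (t+1)(s^2t^2+st+1) & s\leq t^3 & 9\\
8 & s+t+\sqrt{2st} & (t+1)(st+1)(s^2t^2+1) & s\leq t^2 & 10
\end{array}
$$
The following count is the one made in \cite[Proposition 2.9]{Opp}.

\begin{proposition}\label{polygons}
Let $\Sigma$ be a building in which every codimension $1$ face lies in at least $q+1\geq 3$ chambers. Suppose that its $1$-dimensional links are finite generalized $m$-gons with $m\leq m'$, where $m'\in\{3,4,6,8\}$. If $r>2a_{m'}$, then $(\B_{\delta,r})$ holds with $\delta=4q^{a_{m'}/r-1/2}$.
\end{proposition}

\begin{proof}
In each row of the table, $\lambda\leq 2t^{-1/2}$ and $|U|\leq 8t^{a_m}$. Since $r>4$, we get $\lambda|U|^{1/r}\leq 4t^{a_{m'}/r-1/2}$. The exponent is negative and $t\geq q$.
\end{proof}

\section{Angles between projections and cochains on a simplex}

In this section $X$ is any Banach space, $\triangle=\{0,\dots,n\}$ with $n\geq 2$, and $P_0,\dots,P_n$ are any projections on $X$.

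\begin{definition}\label{angle}
The sequence $P_0,\dots,P_n$ is $(\beta,\gamma)$-orthogonal if $\Vert P_i\Vert\leq\beta$ for all $i$, and for all $i<j$ there is a projection $P_{i,j}$ onto $\im P_i\cap\im P_j$ with
$$\Vert P_iP_j-P_{i,j}\Vert\leq\gamma .$$
\end{definition}

This is one of the two inequalities that bound the angle of \cite{OppAveraged}. Nothing is assumed about $P_jP_i$.

A $k$-cochain is an alternating map $f:\triangle^{k+1}\to X$, with the maximum norm and the usual coboundary $d$. We call $f$ \emph{admissible} if $f(\sigma)\in\im P_i$ whenever $i\notin\sigma$. The admissible cochains form a closed subcomplex.

\begin{theorem}\label{exact}
For every $\beta\geq 1$ there is $\gamma=\gamma(n,\beta)>0$ such that the following holds. If $P_0,\dots,P_n$ is $(\beta,\gamma)$-orthogonal and $1\leq k\leq n-1$, then every admissible $k$-cocycle is the coboundary of an admissible cochain.
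\end{theorem}

For the rest of the section the sequence is $(\beta,\gamma)$-orthogonal with $\gamma\leq\frac12$, and $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $n$ and $\beta$. Put $R_i=I-P_i$. For non-empty $J\subseteq\triangle$, the seminorm
$$\rho_J(x)=\max_{j\in J}\Vert R_jx\Vert$$
vanishes exactly on $\bigcap_{j\in J}\im P_j$. For $i\in J$ we have $\rho_J(R_ix)\lesssim\Vert R_ix\Vert\leq\rho_J(x)$, and so
\begin{equation}\label{bounded}
\rho_J(R_ix)\lesssim\rho_J(x),\qquad\rho_J(P_ix)\lesssim\rho_J(x).
\end{equation}

We first show that the image of a projection is almost preserved by the earlier ones.

\begin{lemma}\label{preserve}
Let $j\in J$ and $x\in\im P_j$. Let $T$ be a product of at most $n$ factors, each equal to $P_i$ or $R_i$ for some $i\in J$ with $i<j$. Then $\Vert R_jTx\Vert\lesssim\gamma\rho_J(x)$.
\end{lemma}

\begin{proof}
Consider first a single factor $F\in\{P_i,R_i\}$. The vector $y=x-P_{i,j}x$ satisfies $P_jy=y$ and $P_{i,j}y=0$, so $\Vert P_iy\Vert\leq\gamma\Vert y\Vert$. As $\gamma\leq\frac12$, it follows that $\Vert y\Vert\leq 2\Vert R_iy\Vert=2\Vert R_ix\Vert$. Since $-R_jR_ix=R_jP_ix=R_jP_iy$, we get
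$$\Vert R_jFx\Vert\lesssim\Vert P_iy\Vert\leq 2\gamma\rho_J(x).$$
For an arbitrary $z\in X$, write $z=R_jz+P_jz$ and apply this to $P_jz$. By \eqref{bounded},
$$\Vert R_jFz\Vert\lesssim\Vert R_jz\Vert+\gamma\rho_J(z).$$
Now apply the factors of $T$ one at a time, starting from $R_jx=0$. By \eqref{bounded}, every intermediate vector $z$ has $\rho_J(z)\lesssim\rho_J(x)$.
\end{proof}

The next lemma is a variant of \cite[Theorem 3.12]{OppAveraged}, with the classical method of cyclic projections in place of averaged projections.

\begin{lemma}\label{round}
If $\gamma$ is small enough in terms of $n$ and $\beta$, then for every $x\in X$ and every non-empty $J\subseteq\triangle$ there is $z\in\bigcap_{j\in J}\im P_j$ with $\Vert x-z\Vert\lesssim\rho_J(x)$.
\end{lemma}

\begin{proof}
Let $S=P_{j_1}\cdots P_{j_p}$, where $j_1<\dots<j_p$ are the elements of $J$. For $j=j_a$, apply Lemma \ref{preserve} to $T=P_{j_1}\cdots P_{j_{a-1}}$ and the vector $P_{j_a}\cdots P_{j_p}x$. Together with \eqref{bounded}, this gives $\Vert R_jSx\Vert\lesssim\gamma\rho_J(x)$. So for small $\gamma$ we have $\rho_J(Sx)\leq\frac12\rho_J(x)$ for all $x$. Also $\Vert x-Sx\Vert\lesssim\rho_J(x)$, because $I-S=\sum_aP_{j_1}\cdots P_{j_{a-1}}R_{j_a}$. Hence $\Vert S^\nu x-S^{\nu+1}x\Vert\lesssim 2^{-\nu}\rho_J(x)$ for all $\nu\geq 0$, and $z=\lim_\nu S^\nu x$ is as required.
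\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $T_0=I$ and $T_{j+1}=R_jT_j$, so that $I=\sum_{j=0}^nP_jT_j+T_{n+1}$. For $x\in\im P_i$ we claim that
\begin{equation}\label{two}
\Vert T_jx\Vert\lesssim\gamma\Vert x\Vert\quad(i<j\leq n+1),\qquad
\Vert R_iP_jT_jx\Vert\lesssim\gamma\Vert x\Vert\quad(0\leq j\leq n).
\end{equation}
Lemma \ref{preserve} with $J=\triangle$ bounds $T_{i+1}x=R_iT_ix$, which gives the first inequality. The second follows from the first if $j>i$, from $R_iP_i=0$ if $j=i$, and from Lemma \ref{preserve} if $j<i$.

Let $f$ be an admissible $k$-cocycle. Operators on $X$ act on the values of cochains and commute with $d$. Thus $P_jT_jf$ is a cocycle on the simplex, and so it is the coboundary of its cone $\sigma\mapsto P_jT_jf(j,\sigma)$. Summing over $j$,
$$f=dg+T_{n+1}f,\qquad\text{where }g(\sigma)=\sum_{j\notin\sigma}P_jT_jf(j,\sigma).$$

Since $k\leq n-1$, every $k$-face misses some vertex $i$, and the value of $f$ on it lies in $\im P_i$. By \eqref{two}, $\Vert T_{n+1}f\Vert\lesssim\gamma\Vert f\Vert$.

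Next let $\sigma$ be a $(k-1)$-face and $i\notin\sigma$. In the sum defining $g(\sigma)$, the term $j=i$ is killed by $R_i$, and in every other term $f(j,\sigma)\in\im P_i$. By \eqref{two}, $\Vert R_ig(\sigma)\Vert\lesssim\gamma\Vert f\Vert$. Lemma \ref{round}, applied to each $g(\sigma)$ with $J=\triangle\setminus\sigma$, gives an admissible cochain $g'$ with $\Vert g-g'\Vert\lesssim\gamma\Vert f\Vert$.

Now $f-dg'=T_{n+1}f+d(g-g')$ is an admissible cocycle. If $\gamma$ is small enough in terms of $n$ and $\beta$, then
$$\Vert f-dg'\Vert\leq\tfrac12\Vert f\Vert,\qquad\Vert g'\Vert\lesssim\Vert f\Vert .$$
Repeat the construction with $f-dg'$ in place of $f$, and so on. The resulting admissible cochains have geometrically decreasing bounds on their norms, and the coboundary of their sum is $f$.
\end{proof}

\begin{remark}
For commuting projections, $f\mapsto g$ is the usual contraction of a Koszul complex. The final iteration is the one from the open mapping theorem. The stability of vanishing of cohomology under small perturbations was studied in \cite{BN}.
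\end{remark}

\section{Vanishing of cohomology}

Let $(\Sigma,G)$ satisfy $(\B1)$--$(\B4)$, and let $1\leq l\leq n$ be such that the $l$-dimensional links are finite. Links of smaller dimension are subcomplexes of these, so they are finite too. Let $\pi$ be a representation of $G$ on $X$, and let $P_i$ be the averaging projection of $K_i$. We number the vertices of $\triangle$ so that
$$[K_0:G_\triangle]\leq[K_1:G_\triangle]\leq\dots\leq[K_n:G_\triangle].$$

\begin{theorem}\label{criterion}
For every $\beta\geq 1$ there is $\gamma>0$, depending only on $n$ and $\beta$, such that if $P_0,\dots,P_n$ is $(\beta,\gamma)$-orthogonal, then $H^k(G,\pi)=0$ for $k=1,\dots,l$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the least of the constants $\gamma(n',\beta)$, $2\leq n'\leq n$, of Theorem \ref{exact}. We show by descending induction on $\tau\subseteq\triangle$ that $H^k(G_\tau,\pi)=0$ for $k=1,\dots,l$. The case $\tau=\emptyset$ is the theorem.

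If the link of $\tau$ is finite, then $G_\tau$ is compact and the claim holds. Otherwise the link is contractible and has dimension $n'\geq l+1$. The group $G_\tau$ acts on it with fundamental chamber $\triangle\setminus\tau$, and the stabilizers $G_{\tau\cup\sigma}$ of the non-empty faces $\sigma$ of this chamber satisfy the claim by induction. By Lemma \ref{spectral}, $H^k(G_\tau,\pi)$ is computed for $k\leq l$ by the cochains $f$ on $\triangle\setminus\tau$ with $f(\sigma)\in X^{G_{\tau\cup\sigma}}$. By \eqref{fixed}, in degrees below $n'$ these are exactly the admissible cochains of the sequence $(P_i)_{i\notin\tau}$. This sequence is $(\beta,\gamma)$-orthogonal and $l\leq n'-1$, so Theorem \ref{exact} applies.
\end{proof}

It remains to bound the angles. We do this by evaluating $M$ on an orbit map, as is done with the regular representation in \cite{Salle,OppAveraged}.

\begin{lemma}\label{transfer}
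Let $\pi\in\mathcal{F}(\E,G,s_0)$ and $\beta=e^{s_0}$. If $(\B_{\delta,r})$ holds with $\delta\leq 1/C_1$, then $P_0,\dots,P_n$ is $(\beta,\gamma)$-orthogonal with $\gamma=2\beta^3C_3(C_1\delta)^{\theta_2}$.
\end{lemma}

\begin{proof}
Let $i<j$ and $\tau=\triangle\setminus\{i,j\}$. The compact group $G_\tau$ contains $K_i$ and $K_j$, so $\Vert P_i\Vert,\Vert P_j\Vert\leq\beta$. Let $P_{i,j}$ be the averaging projection of $G_\tau$. Its image is $\im P_i\cap\im P_j$ by \eqref{fixed}, and $P_{i,j}P_j=P_{i,j}$ by the invariance of Haar measure.

The link of $\tau$ has sides $U=G_\tau/K_j$ and $V=G_\tau/K_i$, and the neighbours of $hK_i$ are the cosets $hgK_j$ with $g\in K_i$. Counting edges gives $|U|\,[K_j:G_\triangle]=|V|\,[K_i:G_\triangle]$, so $|U|\leq|V|$ by our numbering.

For $x\in X$ define $\phi:U\to X$ by $\phi(hK_j)=\pi(h)P_jx$. Then
$$M\phi(hK_i)=\pi(h)(P_iP_j-P_{i,j})x\qquad(h\in G_\tau).$$
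Since $\Vert\pi(h)\Vert$ and $\Vert\pi(h)^{-1}\Vert$ are at most $\beta$,
$$\Vert(P_iP_j-P_{i,j})x\Vert\leq\beta\Vert M\phi\Vert\leq\beta\Vert M\Vert_X\Vert\phi\Vert\leq\beta^3\Vert M\Vert_X\Vert x\Vert .$$
Lemma \ref{vector} finishes the proof.
\end{proof}

\begin{theorem}\label{general}
Given $n\geq 2$, $C_1\geq 1$, $0<\theta_2\leq 1$, $C_3\geq 1$ and $s_0\geq 0$, there is $\delta>0$ with the following property. Let $r\geq 2$ and $1\leq l\leq n$. If $(\Sigma,G)$ has dimension $n$, satisfies $(\B1)$--$(\B4)$ and $(\B_{\delta,r})$, and has finite $l$-dimensional links, then
$$H^k(G,\pi)=0\quad\text{for }k=1,\dots,l\text{ and all }\pi\in\mathcal{F}(\E(r,C_1,\theta_2,C_3),G,s_0).$$
\end{theorem}

\begin{proof}
Let $\gamma$ be given by Theorem \ref{criterion} for $\beta=e^{s_0}$. Choose $\delta\leq 1/C_1$ with $2\beta^3C_3(C_1\delta)^{\theta_2}\leq\gamma$, and apply Lemma \ref{transfer}.
\end{proof}

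\begin{proof}[Proof of the main theorem]
Compact links are finite, so $(\Sigma,G)$ satisfies $(\B1)$--$(\B4)$. Take $\delta$ from Theorem \ref{general}. For $m'=3,4,6,8$ the numbers $2a_{m'}$ are $4,8,18,20$, and $m'=8$ covers all cases. If $r>2a_{m'}$, choose $Q\geq 2$ with $4Q^{a_{m'}/r-1/2}\leq\delta$. By Proposition \ref{polygons}, $(\B_{\delta,r})$ holds whenever $q\geq Q$, and Theorem \ref{general} applies.
\end{proof}

\end{document}
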